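# A Self-Instrumenting Approach to High-Dimensional Errors-in-variables Models with Unknown Noise Covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimators for sparse regression with a noisy design require the covariance of the design noise, or a pilot estimator of it, and their error bounds do not vanish unless the pilot is consistent. We show that sparsity can replace the pilot, even for Gaussian data, because the covariates outside the support are instruments for those inside it. For $s$-sparse vectors of norm at most one and a diagonal noise covariance known up to an error $b$, we obtain the minimax $\ell_2$-rate
$$\sqrt{\frac{s\log(ep/s)}{n}}+\min\Big\{b,\ \frac{\sqrt{sr}}{n\kappa^2}\Big\}.$$
Here $r\le p$ is the stable rank of the covariance of the observed covariates, and $\kappa$ measures how strongly they are correlated. The rate is exact up to constants when $\kappa$ is fixed, and uniformly in $\kappa$ when $r\ge n\log(ep/s)$. The case of no pilot is included. If the noise covariance is sparse with an unknown pattern, the term $\sqrt{sr}$ must be replaced by $\sqrt{sr\log(ep/s)}$, and a convex program attains the minimax rate.

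## 1. Introduction

We study the model
$$y=X\theta^*+\xi,\qquad Z=X+W,$$
in which only $y\in\mathbb R^n$ and the $n\times p$ matrix $Z$ are available. The vector $\theta^*$ has at most $s$ non-zero entries, and $p$ may far exceed $n$. Let $\Sigma$, $D$ and $\Gamma=\Sigma+D$ be the covariance matrices of the rows $x_i$, $w_i$ and $z_i$ of $X$, $W$ and $Z$.

The standard corrections for $W$ take $D$, or a pilot estimator $\widehat D$, as an input [RT, LW, BRT1, DZ, BCKRT]. With an accurate pilot, the best of them achieve
$$|\hat\theta-\theta^*|_2\le C\sqrt{\frac{s\log p}{n}}\,(|\theta^*|_2+1),$$
and a corresponding minimax lower bound is proved in [BRT1].

Belloni, Rosenbaum and Tsybakov [BRT2] asked what can be done when the pilot is poor or missing. If $D$ is diagonal and known up to an error $b$, and $s\le c\min\{\sqrt{n/\log p},1/b\}$, their $\{\ell_1,\ell_2,\ell_\infty\}$-selectors satisfy
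$$|\hat\theta-\theta^*|_2\le C\sqrt{\frac{s\log p}{n}}\,(|\theta^*|_2+1)+C\sqrt s\,b\,|\theta^*|_\infty. \tag{1}$$
Without a pilot, $b$ is a bound on the noise variances, and the last term does not decrease with $n$. This agrees with the classical theory, in which a Gaussian model with unknown error variances identifies only a set of coefficients [KL]. The usual remedies are replicates, external instruments [CC, GT], non-Gaussian covariates [Re], or a design of low rank [ASSS]. Sparse regression with unknown noise covariance and no replicates is left open in [LW].

Our aim is to find the exact cost of not knowing $D$. The starting point is the identity
$$\mathbb E\big[z_i(y_i-z_i^T\theta^*)\big]=-D\theta^*.$$
If $D$ is diagonal, the right-hand side has at most $s$ non-zero entries. Thus all but $s$ of the covariates are valid instruments. We do not know which ones, each may be very weak, and there may be many more of them than observations.

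Let $|\theta^*|_2\le R$, let $\nu$ be the noise level of $y_i-z_i^T\theta^*$, and put $L=\log(ep/s)$. Let $r$ bound the stable rank of $\Gamma$, and let $\kappa$ bound from below the off-support sensitivity defined in Section 2.2. For diagonal $D$, we show that the minimax rate is
$$\psi_1=\nu\sqrt{\frac{sL}{n}}+\min\Big\{bR,\ \frac{\nu\sqrt{sr}}{n\kappa^2}\Big\}. \tag{2}$$
If each row of $D$ may have a fixed number $d\ge2$ of non-zero entries in unknown positions, the rate is
$$\psi_d=\nu\sqrt{\frac{sL}{n}}+\min\Big\{bR,\ \frac{\nu\sqrt{srL}}{n\kappa^2}\Big\}. \tag{3}$$
The precise statement is Theorem 4. For diagonal $D$, with $\kappa$, $R$ and the noise levels fixed, it has three consequences.

- With no pilot, consistent estimation is possible if and only if $n\gg sL+\sqrt{sr}$.
- If $r\lesssim nL$, knowing $D$ exactly does not improve the rate. This covers factor designs in which $p$ is exponentially larger than $n$.
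- If $r\gg nL$, a pilot helps only when its error is of smaller order than $\sqrt{sr}/n$.

Some correlation between the covariates is necessary. When the off-support sensitivity vanishes, an error of order $b|\theta^*|_2$ persists for all $n$ (Proposition 1). The estimator of Section 4 attains this order too, and $b|\theta^*|_2$ is never larger than the quantity $\sqrt s\,b|\theta^*|_\infty$ in (1).

Several of our ideas have antecedents. Griliches and Hausman [GH] use other mismeasured regressors as instruments in panel data, where the exclusion restrictions are known. Tang, Kong and Wang [TKW] use sparsity to build instruments from the regressors in a model with latent confounders. Unknown invalid instruments are handled by $\ell_1$-penalization in [GT, KZCS]. Sample splitting against many-instrument bias goes back to [AK], and [SPDMP] treat sparse effects with many external instruments. For a fixed number of endogenous regressors, the role of the square root of the number of instruments is known from [CS, MS]. Minimax prediction from noisy covariates, a different target, is studied in [DPR]. To our knowledge, the rates (2) and (3) are new.

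The absence of $L$ from the last term of (2) needs a separate argument. We show that the sparse vectors compatible with *some* diagonal $D$ form a set of metric dimension $O(s)$ above the noise level, whatever $p$ is (Lemma 4).

Section 2 sets out the assumptions and the stochastic bounds. Section 3 analyzes a convex program that attains (3), and Section 4 an estimator that attains (2). Section 5 proves the lower bounds. The appendix contains the proofs of the preliminary lemmas.

## 2. Notation, assumptions, and preliminary lemmas

### 2.1. Notation

We write $|\cdot|_q$ for the $\ell_q$-norm, and $\|\cdot\|$, $\|\cdot\|_F$ for the operator and Frobenius norms. For a set of indices $T$, the vector $u_T$ agrees with $u$ on $T$ and vanishes elsewhere, and $\mathbb R^T$ is the space of vectors supported in $T$. We use the norm
$$|u|_{(s)}=\max_{|T|\le s}|u_T|_2 .$$
A variable $\eta$ is $\gamma$-sub-gaussian if $\mathbb Ee^{t\eta}\le e^{\gamma^2t^2/2}$ for all real $t$. A vector is $\gamma$-sub-gaussian if its inner product with every unit vector is. The symbols $c,C,C_0,C_1,\dots$ denote positive constants depending only on the quantities $K$, $d$ and $\varepsilon\in(0,1)$ below. The values of $c$ and $C$ may change between occurrences.

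### 2.2. Design matrix

The triples $(x_i,w_i,\xi_i)$ are i.i.d. with mean zero. Fix $K\ge1$ and an integer $m\le p$.

**(A1)** *For every $u$, the variable $u^Tx_i$ is $\sqrt{Ku^T\Sigma u}$-sub-gaussian. For every $m$-sparse $u$, we have $K^{-1}|u|_2^2\le u^T\Sigma u\le K|u|_2^2$.*

The matrix $\Sigma$ may be singular or have very large eigenvalues. Put $\lambda=\|\Gamma\|\ge1/K$. Define the *stable rank* and the *off-support sensitivity* by
$$r(\Gamma)=\frac{\|\Gamma\|_F^2}{\lambda^2},\qquad \kappa_k=\frac1{\sqrt\lambda}\,\min_{|T|\le k}\ \min_{u\in\mathbb R^T,\ |u|_2=1}|(\Gamma u)_{T^c}|_2 .$$
Both depend only on the law of the observed covariates. Throughout, $r$ is an upper bound on $r(\Gamma)$. The next lemma shows that $\kappa_m$ is bounded away from zero for two large families of designs.

**Lemma 1.** *(a) Let $Cm\log(ep/m)\le q\le p/100$ and $0<\alpha\le1$. Let $P=[P_1,P_2]$ be a $q\times p$ matrix with independent centered Gaussian entries, of variance $1/q$ in the first $\lceil p/2\rceil$ columns and $\alpha^2/q$ in the others. Let $\Gamma=\Psi+P^TP$, with $\Psi$ diagonal and $0\preceq\Psi\preceq2I$. With probability at least $0.95$,*
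$$\kappa_m\ge\alpha/6,\qquad r(\Gamma)\le2q,\qquad \tfrac\alpha2|u|_2\le|Pu|_2\le\tfrac32|u|_2\ \text{ for all $m$-sparse }u .$$

*(b) Let $\Sigma$ have Haar distributed eigenvectors and fixed eigenvalues in $[1/K,K]$ with empirical variance $V$. Let $D$ be diagonal with $0\preceq D\preceq I$. With probability at least $1-\varepsilon$,*
$$(K+1)\kappa_m^2\ge V-C\sqrt{m\log(ep/m)/p}.$$

### 2.3. Disturbances

**(A2)** *The variable $\xi_i$ is $\sigma$-sub-gaussian, and $w_i$ is $\sigma_*$-sub-gaussian with $0<\sigma_*\le1$. The three elements $x_i,w_i,\xi_i$ are pairwise uncorrelated. Each row of $D$ has at most $d$ non-zero entries.*

**(A3)** *The vector $\theta^*$ is $s$-sparse and $|\theta^*|_2\le R$.*

**(A4)** *A statistic $\widehat D$ satisfies $\|\widehat D-D\|\le b$ with probability at least $1-\varepsilon$, where $0\le b\le\sigma_*^2/2$.*

The case $d=1$ is that of a diagonal $D$. Since $0\preceq D\preceq\sigma_*^2I$, Assumption (A4) always holds with
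$$\widehat D=D_0:=\tfrac12\sigma_*^2I,\qquad b=\tfrac12\sigma_*^2 .$$
This choice represents the absence of a pilot. We set
$$\nu=\sigma+\sigma_*R,\qquad \rho=\sqrt{sL/n},\qquad \mu=\sqrt{1+r/n},\qquad \tau=C_0\nu\rho,$$
where $C_0$ is a sufficiently large constant. Note that $bR\le\sigma_*^2R\le\nu$.

### 2.4. Bounds on the stochastic error terms

Split the sample into three parts, indexed by $l=0,1,2$, each of size at least $n/4$. Let $\widehat\Gamma_l$ and $\hat\gamma_l$ be the averages of $z_iz_i^T$ and $z_iy_i$ over part $l$. We treat $v^*=D\theta^*$ as a second unknown vector and define
$$g_l(\theta,v)=\hat\gamma_l-\widehat\Gamma_l\theta+v .$$

Let $\tilde z_i=(z_i,(y_i-z_i^T\theta^*)/\nu)\in\mathbb R^{p+1}$, and let $E_l$ be the average of $z_i\tilde z_i^T-\mathbb E z_i\tilde z_i^T$ over part $l$. For $u\in\mathbb R^p$ we abbreviate $E_l(u,0)=(\widehat\Gamma_l-\Gamma)u$ to $E_lu$. A vector in $\mathbb R^{p+1}$ is called $k$-sparse if its first $p$ coordinates form a $k$-sparse vector. Writing
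$$\Delta=\theta-\theta^*,\qquad \omega=v-v^*,\qquad h=(\Delta,\omega),\qquad Bh=\Gamma\Delta-\omega,$$
we have
$$g_l(\theta,v)=-Bh+E_l(-\Delta,\nu). \tag{4}$$

Let $\|u\|_\Gamma^2=u^T(\Gamma+I)u$. For all $u$ we have $\|u\|_\Gamma\le C\sqrt\lambda|u|_2$ and $|\Gamma u|_2\le\sqrt\lambda\|u\|_\Gamma$. Hence, by (A1), for $m$-sparse $u$ and $h$,
$$\|u\|_\Gamma\le C|u|_2,\qquad |Bh|_2\le C\sqrt\lambda|h|_2,\qquad \|Bh\|_\Gamma\le C\lambda|h|_2 . \tag{5}$$
If $\Delta$ and $\omega$ are supported in a common set $T$ with $|T|\le k$, then looking at the coordinates outside $T$ gives
$$|Bh|_2\ge\sqrt\lambda\,\kappa_k|\Delta|_2 . \tag{6}$$

**Lemma 2.** *Assume (A1)–(A3) and $s\le n$. Fix $u\in\mathbb R^p$, two $m$-sparse unit vectors $a,a'\in\mathbb R^{p+1}$, and $t,\ell\ge1$. Each of the inequalities*
$$|u^TE_la|\le C\|u\|_\Gamma\Big(\sqrt{\frac tn}+\frac tn\Big),\qquad \|E_la\|_\Gamma\le C\lambda\frac{\sqrt{(r+n+t)(n+t)}}{n} \tag{7}$$
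*holds with probability at least $1-e^{-t}$. With probability at least $1-2e^{-\ell s}$,*
$$|\langle E_1a,E_2a'\rangle|\le C\lambda\,\ell^2\mu\sqrt{s/n}. \tag{8}$$

**Lemma 3.** *Assume (A1)–(A3) and $\rho\le1$. Let $N$ be a constant integer with $Ns\le m$. Let $M$ be a matrix with $p$ rows and at most $2p$ columns, independent of part $l$. With probability at least $1-\varepsilon/10$, for all $Ns$-sparse $h$ and $a$,*
$$|\langle Mh,E_la\rangle|\le C\rho\,\|Mh\|_\Gamma|a|_2,\qquad \|E_la\|_\Gamma\le C\lambda\mu|a|_2 .$$

## 3. Self-instrumented MU selector

Part 1 of the sample provides weights for the instruments, and part 2 provides the moment conditions. Let $A=\widehat\Gamma_1$, with columns $A_j$, and put $\widehat\Lambda^2=\max_jA_j^T(\widehat\Gamma_2+I)A_j$. Let $(\hat\theta,\hat v)$ minimize $|\theta|_1+|v|_1$ subject to
$$|g_2(\theta,v)|_{(s)}\le\tau,\qquad |A^Tg_2(\theta,v)|_{(s)}\le\widehat\Lambda\tau,\qquad |v-\widehat D\theta|_2\le bR,\qquad |\theta|_2\le R . \tag{9}$$
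We set $\hat\theta=0$ if the constraints are infeasible. The norm $|\cdot|_{(s)}$ and its subgradients are computed by sorting, so this convex program can be solved in polynomial time.

The first constraint is of the type used by matrix uncertainty (MU) selectors. The second pools many moment conditions, each of which may be too weak to be useful alone. The program does not use $\kappa$, $r$ or $\lambda$.

**Theorem 1.** *Assume (A1)–(A4), $\rho\le c$ and $m\ge Cs$. With probability at least $1-2\varepsilon$,*
$$|\hat\theta-\theta^*|_2\le C(\nu\rho+bR). \tag{10}$$
*If moreover $\kappa_m\ge\kappa$ and $m\ge Cs/\kappa^2$ for some $\kappa\in(0,1]$, then on the same event*
$$|\hat\theta-\theta^*|_2\le\frac{C\nu}{\kappa^2}\,\frac{\sqrt{sL(n+r)}}{n}. \tag{11}$$

*Proof.* Step 1 shows that $(\theta^*,v^*)$ is feasible. Step 2 bounds the error in $v$ by the error in $\theta$. Steps 3 and 4 prove (10) and (11). We work on the event in (A4) and on the events of Lemma 3 with $N=1$ and $(l,M)$ equal to $(2,I)$, $(2,[A,-I])$ and $(1,B)$.

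*Step 1.* By (4), $g_2(\theta^*,v^*)=E_2(0,\nu)$. So the first constraint in (9) holds at $(\theta^*,v^*)$ by Lemma 3, and the last two hold by (A3) and (A4).

For the second constraint, condition on $A$ and put $\Lambda=\max_j\|A_j\|_\Gamma$. Since $\log p\le sL\le c^2n$, Bernstein's inequality and a union bound show that, with probability at least $1-\varepsilon/10$,
$$|A_j^T(\widehat\Gamma_2-\Gamma)A_j|\le\tfrac12\|A_j\|_\Gamma^2\quad\text{for all }j .$$
Thus $\Lambda/2\le\widehat\Lambda\le2\Lambda$. Let $\zeta=A^TE_2(0,\nu)$ and $q=2L$. By (7), $(\mathbb E|\zeta_j|^q)^{1/q}\le C\nu\Lambda\sqrt{L/n}$. Therefore
$$\mathbb E|\zeta|_{(s)}\le s^{1/2-1/q}\Big(\sum_j\mathbb E|\zeta_j|^q\Big)^{1/q}\le C(p/s)^{1/q}\nu\Lambda\rho\le C\nu\Lambda\rho .$$
By Markov's inequality, the second constraint holds outside a further event of probability $\varepsilon/10$, provided $C_0$ is large.

Since $Au=\Gamma u+E_1u$, Lemma 3 and (5) also give
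$$\|Au\|_\Gamma\le C\lambda\mu|u|_2\ \text{ for $s$-sparse }u,\qquad \widehat\Lambda+1\le C\lambda\mu . \tag{12}$$

*Step 2.* Let $h=(\Delta,\omega)$ be the error of $(\hat\theta,\hat v)$. The vector $(\theta^*,v^*)$ is feasible and $(d+1)s$-sparse, so $|h|_1\le2\sqrt{(d+1)s}\,|h|_2$.

We use the usual decomposition into blocks of decreasing magnitude. After the $k$ largest entries of $h$ are removed, what remains is a sum of $k$-sparse vectors whose $\ell_2$-norms add up to at most $|h|_1/\sqrt k$.

With $k=s$, this shows that each of $h$, $\Delta$, $\omega$ is a sum of $s$-sparse vectors whose norms add up to at most $C|h|_2$. Every linear or bilinear bound for $s$-sparse vectors therefore applies to $h$, $\Delta$, $\omega$, with their norms replaced by $C|h|_2$.

With $k=m$, let $h'=(\Delta',\omega')$ retain the $m$ largest entries of $h$. By (5),
$$\|\Delta-\Delta'\|_\Gamma\le C\sqrt{s/m}\,|h|_2,\qquad |B(h-h')|_2\le C\sqrt{\lambda s/m}\,|h|_2 . \tag{13}$$

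Now put
$$G=g_2(\theta^*,v^*)-g_2(\hat\theta,\hat v)=\Gamma\Delta-\omega+E_2\Delta .$$
By (9), $|G|_{(s)}\le2\tau$ and $|A^TG|_{(s)}\le2\widehat\Lambda\tau$. Hence, using $\omega^T\Gamma\Delta\le\|\omega\|_\Gamma\|\Delta\|_\Gamma$ and (13),
$$|\omega|_2^2=\omega^T\Gamma\Delta+\omega^TE_2\Delta-\omega^TG\le C|h|_2\Big(|\Delta|_2+\big(\sqrt{s/m}+\rho\big)|h|_2+\tau\Big).$$
As $s/m$ and $\rho$ are small, it follows that $|h|_2\le C(|\Delta|_2+\tau)$. If $|\Delta|_2\le\tau$, both claims hold. We may thus assume from now on that $|h|_2\le C|\Delta|_2$.

*Step 3.* By (A1) and (13), $\Delta^T\Sigma\Delta\ge|\Delta|_2^2/(2K)$. Let $e=\hat v-D\hat\theta$. The last two constraints in (9) and (A4) give $|e|_2\le2bR$. Since $\omega=D\Delta+e$, we have $G=\Sigma\Delta-e+E_2\Delta$. Taking the inner product with $\Delta$ yields
$$\frac{|\Delta|_2^2}{2K}\le2bR|\Delta|_2+C\tau|\Delta|_2+C\rho|\Delta|_2^2 .$$
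This proves (10). In particular, $|\Delta|_2\le C\nu$.

*Step 4.* Apply (6) to $h'$, and use (13) and $m\ge Cs/\kappa^2$. This gives
$$|Bh|_2\ge\tfrac12\sqrt\lambda\,\kappa|\Delta|_2 . \tag{14}$$
Since $G=Bh+E_2\Delta$ and $A\Delta-\omega=Bh+(A-\Gamma)\Delta$,
$$|Bh|_2^2=\langle A\Delta-\omega,G\rangle-\langle A\Delta-\omega,E_2\Delta\rangle-\langle(A-\Gamma)\Delta,Bh\rangle . \tag{15}$$
We bound the three inner products in absolute value. The first is at most $C(\widehat\Lambda+1)\tau|\Delta|_2\le C\lambda\mu\tau|\Delta|_2$. The second is at most $C\lambda\mu\rho|\Delta|_2^2$, by (12) and Lemma 3 with $M=[A,-I]$. The third is at most $C\lambda\rho|\Delta|_2^2$, by (5) and Lemma 3 with $M=B$.

By Step 3, $\rho|\Delta|_2\le C\tau$. So (14) and (15) give $\kappa^2|\Delta|_2\le C\mu\tau$, which is (11). ∎

**Remark 1.** Let $A$ be any matrix independent of part 2 with $\|A-\Gamma\|\le\kappa\sqrt\lambda/4$. Then (12) holds with $\mu=1$, and by (14) the last term of (15) is at most $|Bh|_2^2/2$ in absolute value. The bound (11) becomes $C\nu\rho/\kappa^2$, for every $r$. Thus an accurate estimate of the unobservable $D$ can be replaced by a rough, even inconsistent, estimate of the observable $\Gamma$. Such an estimate may come from unlabeled data or a known block structure.

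## 4. Cross-moment selector

In this section $D$ is diagonal, and we remove the factor $L$ from the term $\sqrt{srL}/n$ in (11). Put
$$N=2+\lceil24K^2\log(384K^2)\rceil,\qquad C_1=128K .$$
Let $\mathcal S$ be the set of pairs $(\theta,D')$ such that $\theta$ is $s$-sparse, $|\theta|_2\le R$, $D'$ is diagonal, $0\preceq D'\preceq\sigma_*^2I$, and
$$|g_0(\theta,D'\theta)|_{(s)}\le\tau,\qquad u^T(\widehat\Gamma_0-D')u\ge\frac{|u|_2^2}{2K}\quad\text{for all $Ns$-sparse }u . \tag{16}$$
Let $\mathcal F$ be the projection of $\mathcal S$ on its first component. Both sets are compact and depend only on part 0 of the sample. The estimator is built in three stages.

1. Choose a maximal subset $\mathcal N$ of $\mathcal F$ whose points are more than $C_1\tau$ apart. For each $\theta\in\mathcal N$, choose $D'$ with $(\theta,D')\in\mathcal S$ and set $v_\theta=D'\theta$. These choices use part 0 only.
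2. Let $\tilde\theta$ minimize $Q(\theta)=\langle g_1(\theta,v_\theta),g_2(\theta,v_\theta)\rangle$ over $\mathcal N$.
3. Among all $\theta$ such that $(\theta,D')\in\mathcal S$ for some $D'$ with $\|D'-\widehat D\|\le b$, let $\hat\theta$ be closest to $\tilde\theta$.

We set $\hat\theta=0$ if one of these sets is empty. Again $\kappa$, $r$ and $\lambda$ are not used.

**Theorem 2.** *Assume (A1)–(A4) with $d=1$, $\rho\le c$ and $m\ge Ns$. Let $0\le\kappa\le\min(1,\kappa_{2s})$, with the convention $1/0=\infty$. With probability at least $1-2\varepsilon$,*
$$|\hat\theta-\theta^*|_2\le C\nu\rho+C\min\Big\{b|\theta^*|_2,\ \frac{\nu\rho}{\kappa}+\frac{\nu\sqrt{s(n+r)}}{n\kappa^2}\Big\}.$$

The proof rests on the following deterministic lemma, in which $\mathbb B(\theta_0,t)$ is the closed Euclidean ball. For the set of all $s$-sparse vectors, the corresponding covering number is exponential in $sL$.

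**Lemma 4.** *Suppose that*
$$|u^T(\widehat\Gamma_0-D')u'|\le3K|u|_2|u'|_2 \tag{17}$$
*for all $(\theta,D')\in\mathcal S$ and all $Ns$-sparse $u,u'$. Then, for every $\theta_0\in\mathcal F$ and $t\ge C_1\tau$, the set $\mathcal F\cap\mathbb B(\theta_0,t)$ can be covered by $e^{Cs}$ balls of radius $t/4$.*

*Proof.* If $D'$ were known, forward selection would approximate $\theta$ in a bounded number of rounds, by the standard analysis of greedy methods (cf. [SSZ]). A diagonal $D'$ affects the fitted values on the current support, but not the rule that selects new coordinates from those values. So it suffices to guess the fitted values, at a cost of $O(s)$ bits per round.

Let $\eta=1/(384K^2)$, and let $T_0$ be the support of $\theta_0$. For $T\supseteq T_0$, fix an $\eta t$-net $\mathcal U_T$ of $\mathbb R^T\cap\mathbb B(\theta_0,4Kt)$ with at most $(1+8K/\eta)^{|T|}$ points.

Build a tree of depth $N-2$ with root $T_0$. A node $T$ has one child for each $\tilde u\in\mathcal U_T$. This child is obtained by adding to $T$ the $s$ indices outside $T$ where $\hat\gamma_0-\widehat\Gamma_0\tilde u$ is largest in absolute value. Every node has at most $(N-1)s$ elements. Hence the nets attached to all the nodes contain at most $e^{Cs}$ points in total. We show that these points are the required centers.

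Fix $(\theta,D')\in\mathcal S$ with $|\theta-\theta_0|_2\le t$. Put $S=\widehat\Gamma_0-D'$ and $\phi(u)=(\theta-u)^TS(\theta-u)$. For a node $T$, let $u_T$ minimize $\phi$ over $\mathbb R^T$, and let $\phi_T=\phi(u_T)$. By (16) and (17),
$$|\theta-u_T|_2^2\le2K\phi_T,\qquad \phi_T\le\phi(\theta_0)\le3Kt^2 . \tag{18}$$
So $|u_T-\theta_0|_2\le4Kt$, and some $\tilde u\in\mathcal U_T$ lies within $\eta t$ of $u_T$. It is therefore enough to find a node with $|\theta-u_T|_2\le t/8$.

Suppose that $|\theta-u_T|_2>t/8$ at a node $T$ that is not a leaf, and let $f=S(\theta-u_T)$. By optimality, $f_T=0$. Outside $T$, the vector $\theta-u_T$ has at most $s$ non-zero entries. Thus $\phi_T=\langle f,\theta-u_T\rangle\le|f|_{(s)}|\theta-u_T|_2$. With (18), this gives
$$|f|_{(s)}^2\ge\frac{\phi_T}{2K},\qquad |f|_{(s)}\ge\frac{t}{16K}.$$

Let $\tilde f=(\hat\gamma_0-\widehat\Gamma_0\tilde u)_{T^c}$. Because $D'$ is diagonal, $D'\tilde u$ vanishes outside $T$. Also $\hat\gamma_0=S\theta+g_0(\theta,D'\theta)$. Therefore
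$$\tilde f-f=\big(g_0(\theta,D'\theta)+S(u_T-\tilde u)\big)_{T^c},$$
and so
$$|\tilde f-f|_{(s)}\le\tau+3K\eta t\le\frac t{64K}\le\tfrac14|f|_{(s)} .$$
Let $T'=T\cup J$ be the child associated with $\tilde u$, where $J$ is the set of added indices. Since $|\tilde f_J|_2=|\tilde f|_{(s)}$, we get $|f_J|_2\ge|f|_{(s)}/2$. By (17),
$$\phi_{T'}\le\phi\Big(u_T+\frac{f_J}{3K}\Big)\le\phi_T-\frac{|f_J|_2^2}{3K}\le\Big(1-\frac1{24K^2}\Big)\phi_T .$$

Repeat this argument starting from the root. Either we meet a suitable node on the way, or we reach a leaf with $\phi_T\le3Kt^2/(384K^2)$. In the latter case, (18) gives $|\theta-u_T|_2\le t/8$. ∎

*Proof of Theorem 2.* Step 1 establishes the basic properties of $\mathcal S$. Step 2 controls the quadratic noise term in $Q$ by chaining. Step 3 bounds the error of $\tilde\theta$, and Step 4 that of $\hat\theta$. We work on the event in (A4) and on the events of Lemma 3 with $(l,M)$ equal to $(0,I)$, $(1,B)$ and $(2,B)$.

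*Step 1.* The event of Lemma 3 for $l=0$ depends only on part 0. On it, $|g_0(\theta^*,v^*)|_{(s)}\le\tau$, and $|u^TE_0u'|\le|u|_2|u'|_2/(2K)$ for all $Ns$-sparse $u,u'$. Together with (A1), this shows that $(\theta^*,D)\in\mathcal S$ and that (17) holds.

Let $(\theta,D')\in\mathcal S$ and $v=D'\theta$. The vectors $\Delta$ and $\omega$ are supported in a common set of size at most $2s$. The difference $g_0(\theta^*,v^*)-g_0(\theta,v)$ has $|\cdot|_{(s)}$-norm at most $2\tau$, and it equals
$$\widehat\Gamma_0\Delta-\omega=(\widehat\Gamma_0-D')\Delta-(D'-D)\theta^* .$$
Take the inner product of the right-hand side with $\Delta$, and of the left-hand side with $\omega$. We obtain
$$|\Delta|_2\le C\big(\tau+\|D'-D\|\,|\theta^*|_2\big)\le C\nu,\qquad |\omega|_2\le C(|\Delta|_2+\tau). \tag{19}$$

*Step 2.* In Steps 2 and 3 we assume $\kappa>0$. Condition on part 0, and choose $\bar\theta\in\mathcal N$ with $|\bar\theta-\theta^*|_2\le C_1\tau$. Define
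$$a_\theta=(\theta^*-\theta,\nu),\qquad \Phi(a,a')=\langle E_1a,E_2a'\rangle,\qquad \beta=\mu\sqrt{s/n},$$
and, for a constant $C_2\ge2C_1$ to be chosen,
$$t_j=2^jC_2\Big(\frac\tau\kappa+\frac{\nu\beta}{\kappa^2}\Big),\qquad j\ge0 .$$
No constant $C$ in Steps 2 and 3 depends on $C_2$.

For every $\theta_0\in\mathcal N$ and $t>0$, the set $\mathcal N\cap\mathbb B(\theta_0,t)$ is covered by $e^{Cs}$ balls of radius $t/2$ centered in $\mathcal N$. This follows from Lemma 4 if $t\ge C_1\tau$, and otherwise the set is a single point. By iteration, $\mathcal N\cap\mathbb B(\bar\theta,t_j)$ is covered by $e^{Csk}$ balls of radius $2^{-k}t_j$ centered in $\mathcal N$.

Following the centers at successive scales, we can write, for each $\theta\in\mathcal N\cap\mathbb B(\bar\theta,t_j)$, a finite sum
$$a_\theta=\sum_{k\ge0}\delta_k,\qquad \delta_0=a_{\bar\theta},\qquad |\delta_0|_2\le C\nu,\qquad |\delta_k|_2\le3\cdot2^{-k}t_j\quad(k\ge1).$$
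Each $\delta_k$ is $2s$-sparse and takes at most $e^{Csk}$ values as $\theta$ varies.

Apply (8), with $\ell=C_3(j+k+k')$, to all possible pairs $(\delta_k,\delta_{k'})$ for all $j\ge1$ and $k,k'\ge0$. For $C_3$ large, the total failure probability is at most
$$\sum_{j,k,k'}2e^{Cs(k+k')-C_3s(j+k+k')}\le\varepsilon/10 .$$
On the complementary event, expand $\Phi$ by bilinearity and sum over $(k,k')\ne(0,0)$. For all $j\ge1$ and all $\theta\in\mathcal N\cap\mathbb B(\bar\theta,t_j)$, we get
$$|\Phi(a_\theta,a_\theta)-\Phi(a_{\bar\theta},a_{\bar\theta})|\le C\lambda\beta j^2(\nu t_j+t_j^2). \tag{20}$$

*Step 3.* For $\theta\in\mathcal N$, let $h_\theta=(\theta-\theta^*,v_\theta-v^*)$. This vector is $4s$-sparse. By (4),
$$Q(\theta)=|Bh_\theta|_2^2-\langle Bh_\theta,(E_1+E_2)a_\theta\rangle+\Phi(a_\theta,a_\theta).$$
By (19), $|a_\theta|_2\le C\nu$. Lemma 3 then bounds the middle term in absolute value by
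$$C\sqrt\lambda\,\tau|Bh_\theta|_2\le\tfrac12|Bh_\theta|_2^2+C\lambda\tau^2 .$$
Moreover, $|Bh_{\bar\theta}|_2\le C\sqrt\lambda\,\tau$ by (5) and (19). So $Q(\tilde\theta)\le Q(\bar\theta)$ and (6) imply
$$\tfrac12\lambda\kappa^2|\tilde\theta-\theta^*|_2^2\le C\lambda\tau^2+|\Phi(a_{\tilde\theta},a_{\tilde\theta})-\Phi(a_{\bar\theta},a_{\bar\theta})| .$$

Suppose that $t_{j-1}<|\tilde\theta-\bar\theta|_2\le t_j$ for some $j\ge1$. Then $|\tilde\theta-\theta^*|_2\ge t_j/4$, and $t_j\le C\nu$ by (19). Using (20) and the definition of $t_j$,
$$\kappa^2t_j^2\le C\tau^2+Cj^2\beta\nu t_j\le C\kappa^2t_j^2\big(C_2^{-2}+j^22^{-j}C_2^{-1}\big).$$
This is impossible if $C_2$ is large. Hence $|\tilde\theta-\bar\theta|_2\le t_0$, and $|\tilde\theta-\theta^*|_2\le2t_0$.

*Step 4.* The vector $\theta^*$ is a candidate in the third stage of the construction. Therefore $|\hat\theta-\theta^*|_2\le2|\tilde\theta-\theta^*|_2$, which is at most $4t_0$ when $\kappa>0$. Also, $(\hat\theta,D')\in\mathcal S$ for some $D'$ with $\|D'-D\|\le2b$. So (19) gives $|\hat\theta-\theta^*|_2\le C(\tau+b|\theta^*|_2)$. These two bounds prove the theorem. ∎

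**Remark 2.** For both estimators, $|\Delta|_1\le C\sqrt s(|\Delta|_2+\tau)$ and $\Delta^T\Sigma\Delta\le C(|\Delta|_2+\tau)^2$ on the events used above. Theorems 1 and 2 therefore also bound the prediction error and, with a factor $s^{1/q-1/2}$, the $\ell_q$-errors for $1\le q\le2$.

## 5. Lower bounds and minimax rates

We first show that a condition on the off-support sensitivity cannot be avoided.

**Proposition 1.** *Let $D$ be diagonal, let $\Sigma$ satisfy (A1) with $m\ge s$, and suppose $\kappa_s=0$. There are two Gaussian models, with covariances $(\Sigma+bI,D_0)$ and $(\Sigma,D_0+bI)$ for $(x_i,w_i)$, that give the same law to $(y,Z)$ and whose coefficient vectors are $s$-sparse, non-zero, and satisfy $|\theta-\theta'|_2\ge b|\theta|_2/K$. Their variances of $\xi_i$ differ by at most $b|\theta|_2|\theta'|_2$.*

*Proof.* There are $T$ with $|T|\le s$ and $u\ne0$ such that both $u$ and $\Sigma u$ lie in $\mathbb R^T$. Take $\theta=\Sigma u$ and $\theta'=(\Sigma+bI)u$. Then $|\theta'-\theta|_2=b|u|_2\ge b|\theta|_2/K$. The two models have the same $\Gamma$. They have the same $\mathbb E z_iy_i$, since $(\Sigma+bI)\theta=\Sigma\theta'$. Finally,
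$$\theta'^T\Sigma\theta'-\theta^T(\Sigma+bI)\theta=b\,\theta^T\theta',$$
and this difference can be absorbed in the variance of $\xi_i$. ∎

The proposition applies, for example, to $\Sigma=I$. For $s\ge3$, it also applies to the autoregressive design simulated in [BRT2], whose inverse covariance is tridiagonal.

Now let $\mathcal P_d$ be the class of models that satisfy (A1)–(A3) and
$$\|D-D_0\|\le b,\qquad \kappa_m\ge\kappa,\qquad r(\Gamma)\le r .$$

**Theorem 3.** *Let $K\ge5$, $2\le s\le m$, $0<\kappa\le1/6$, $Cm\log(ep/m)\le r\le p$ and $\rho\le1$. With $\psi_d$ given by (2) and (3),*
$$\inf_{\hat\theta}\ \sup_{\mathcal P_d}\ \mathbb P\big(|\hat\theta-\theta^*|_2\ge c\min\{R,\psi_d\}\big)\ge\tfrac14 .$$
*This holds already for Gaussian models in which $\xi_i$ has known variance $\sigma^2$.*

*Proof.* Step 1 defines the models, and Step 2 the hypotheses. Step 3 gives the second term of $\psi_d$, and Step 4 the first.

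*Step 1.* Draw $P$ as in Lemma 1(a), with $q=\lfloor r/100\rfloor$ and $\alpha=6\kappa$. Given $P$ and a pair $(\theta,D)$, generate each observation from independent vectors
$$f\sim N(0,I_q),\qquad x^0\sim N(0,2I-D),\qquad w\sim N(0,D),\qquad \xi\sim N(0,\sigma^2),$$
with $x=P^Tf+x^0$. Then $z=P^Tf+u$, where $u=x^0+w\sim N(0,2I)$, and $\Gamma=2I+P^TP$.

All pairs used below have $\theta$ $s$-sparse, $R/2\le|\theta|_2\le R$, $\|D-D_0\|\le b/2$, and at most $d$ non-zero entries in each row of $D$. By Lemma 1(a), all the resulting models belong to $\mathcal P_d$ on an event for $P$ of probability at least $0.95$.

Let $v=D\theta$ and $\zeta=\xi-w^T\theta$. Then $\mathbb E u\zeta=-v$ and $\mathbb E\zeta^2=\sigma^2+\theta^Tv$. Hence $\zeta=-v^Tu/2+\zeta'$, with $\zeta'$ independent of $(f,u)$. Since $\frac14\sigma_*^2I\preceq D\preceq\sigma_*^2I\preceq I$,
$$|v|_2\le\nu,\qquad \mathbb E\zeta'^2\ge\sigma^2+\tfrac12\theta^TD\theta\ge\nu^2/64 . \tag{21}$$

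*Step 2.* Put $k=\lfloor s/2\rfloor$, $d_0=\sigma_*^2/2$ and $\chi=2+\alpha^2\le3$. For $0<\eta\le1/2$, we construct vectors $\theta=\theta^0+\delta$, supported on the columns of $P_2$, and matrices $D$ such that
$$|\theta^0|_2=\frac R2,\qquad |\delta|_2=\frac{\eta R}2,\qquad \delta\perp\theta^0,\qquad D\theta=d_0\theta^0+\chi\delta,\qquad \|D-D_0\|\le6\eta . \tag{22}$$
In both families below, $\theta^0$ equals a positive constant $\vartheta$ on a fixed set $S$ and vanishes elsewhere. The matrix $D$ agrees with $D_0$ outside the support of $\theta$.

*Family I, for $d=1$.* Take $|S|=2k$ and let $\delta=\eta\vartheta(\varsigma,-\varsigma)$ on $S$, where $\varsigma\in\{-1,1\}^k$. For $j\in S$, set
$$D_{jj}=\frac{d_0\vartheta+\chi\delta_j}{\vartheta+\delta_j}.$$
Then $|D_{jj}-d_0|\le3\eta/(1-\eta)\le6\eta$. By the Varshamov–Gilbert bound, we can keep $M\ge\max(2,e^{k/8})$ sign vectors at mutual Hamming distance at least $k/4$.

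*Family II, for $d\ge2$.* Take $|S|=k$, and let $\delta$ equal $\eta\vartheta$ on a set $S'$ of size $k$ disjoint from $S$. Match the elements of $S$ with those of $S'$. On each matched pair, let
$$D=d_0I_2+(\chi-d_0)\begin{pmatrix}-\eta^2&\eta\\ \eta&0\end{pmatrix}.$$
This block maps $(1,\eta)$ to $(d_0,\chi\eta)$, so (22) holds. The sparse Varshamov–Gilbert bound [Ma, Lemma 4.10] states that a set of size $p'\ge4k$ has at least $\exp(ck\log(p'/k))$ subsets of size $k$ whose pairwise symmetric differences have size at least $k/2$. So we can keep $M\ge2$ such sets $S'$, with $\log M\ge csL$.

In both families, distinct vectors $\theta$ are at distance at least $\eta R/4$.

*Step 3.* Assume $b>0$ and $\eta\le b/12$. Reveal to the statistician the $n\times q$ matrix $F$ with rows $f_i$, and integrate out $P$. Write $Z=[Z_1,Z_2]$ according to the blocks of $P$. Given $F$, the matrix $Z_1$ is independent of $(Z_2,y)$, and its law does not depend on the hypothesis.

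Replace $y$ by $e=(y-Z\theta^0)/\nu$, and restrict all vectors to the second block. The $i$th row of $(Z_2,e)$ is
$$\big(P_2^Tf_i,\ \delta^TP_2^Tf_i/\nu\big)+\big(u_i,\ (\delta^Tu_i+\zeta_i)/\nu\big).$$
Given $F$, these rows are jointly centered Gaussian with covariance
$$\alpha^2H\otimes J_\delta+I_n\otimes V_\delta,\qquad H=\frac{FF^T}q,\qquad J_\delta=\begin{pmatrix}I&\delta/\nu\\ \delta^T/\nu&|\delta|_2^2/\nu^2\end{pmatrix},$$
where $V_\delta$ is the covariance of the second summand.

That summand is the image of $(u_i,\zeta_i'/\nu)$ under a unit triangular map with off-diagonal row $(\delta-v/2)^T/\nu$. This row has bounded norm, since $|\delta|_2\le bR\le\nu$. So (21) gives $V_\delta\succeq cI$.

By (22), $\delta^Tv=\chi|\delta|_2^2$ and $\theta^Tv=d_0R^2/4+\chi|\delta|_2^2$. Therefore
$$\alpha^2J_\delta+V_\delta=\begin{pmatrix}\chi I&(\chi\delta-v)/\nu\\ (\chi\delta-v)^T/\nu&(\chi|\delta|_2^2-2\delta^Tv+\sigma^2+\theta^Tv)/\nu^2\end{pmatrix}=\begin{pmatrix}\chi I&-d_0\theta^0/\nu\\ -d_0\theta^{0T}/\nu&(\sigma^2+d_0R^2/4)/\nu^2\end{pmatrix}.$$
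This matrix does not depend on $\delta$. Hence the conditional covariances under two hypotheses differ by
$$\alpha^2(H-I_n)\otimes(J_\delta-J_{\delta'}).$$

We have $\mathbb E\|H-I_n\|_F^2=n(n+1)/q$ and $\|J_\delta-J_{\delta'}\|_F^2\le2\eta^2R^2/\nu^2$. By Lemma 5(a) in the appendix, the Kullback–Leibler divergence between any two hypotheses is at most
$$C\,\frac{\kappa^4n^2\eta^2R^2}{r\nu^2}.$$
It is at most $(\log M)/16$ if we choose
$$\eta R=c\min\Big\{bR,\ \frac{\nu\sqrt{r\log M}}{n\kappa^2}\Big\}.$$
By Lemma 5(b), every estimator then has error at least $\eta R/8$ with probability at least $0.3$, on average over the hypothesis and $P$. Discarding the exceptional values of $P$ costs at most $0.05$. So this probability is at least $1/4$ for some model in $\mathcal P_d$. Since $\log M\ge cs$ in Family I and $\log M\ge csL$ in Family II, we obtain the second term of $\psi_d$.

*Step 4.* Fix a matrix $P$ satisfying the conclusions of Lemma 1(a). Use the vectors $\theta$ of Family II, but now with $D=D_0$ and $\eta R=c\min\{R,\nu\rho\}$. Each observation is a fixed function of the Gaussian vector $(f,u,e)$, where
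$$\nu e=\delta^TP^Tf+\delta^Tu+\zeta=\delta^Tx+\xi-w^T\theta^0 .$$
As in Step 3, the covariance of this vector is at least $cI$. The only entries that depend on $\delta$ are
$$\mathbb E fe=\frac{P\delta}\nu,\qquad \mathbb E ue=\frac{2\delta-d_0\theta}\nu,\qquad \mathbb E e^2=\frac{\delta^T\Sigma\delta+\sigma^2+d_0R^2/4}{\nu^2}.$$
Since $|\delta|_2\le\nu$, two such covariances differ by at most $C\eta R/\nu$ in Frobenius norm. The divergence for $n$ observations is thus at most $Cn\eta^2R^2/\nu^2$, which is at most $(\log M)/16$ for $c$ small. Lemma 5(b) gives the lower bound $c\min\{R,\nu\rho\}$. Taking the larger of the bounds from Steps 3 and 4 completes the proof. ∎

Define the minimax error by
$$\mathcal R_d=\inf\Big\{t>0:\ \inf_{\hat\theta}\sup_{\mathcal P_d}\mathbb P(|\hat\theta-\theta^*|_2>t)\le\tfrac15\Big\}.$$

**Theorem 4.** *Assume the conditions of Theorem 3, $\rho\le c$ and $m\ge Cs/\kappa^2$. If $r\ge nL$, then*
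$$c\min\{R,\psi_d\}\le\mathcal R_d\le C\min\{R,\psi_d\}.$$
*For $r<nL$, the same holds with $C$ depending also on $\kappa$. The rate is attained by the cross-moment selector if $d=1$, and by the convex program (9) if $d\ge2$.*

*Proof.* The lower bound is Theorem 3. For the upper bound, apply Theorems 1 and 2 with $\widehat D=D_0$ and $\varepsilon=1/10$, and note that both estimators have norm at most $R$. If $r\ge nL$, then $n+r\le2r$ and $\rho/\kappa\le\sqrt{sr}/(n\kappa^2)$. For general $r$, use $\sqrt{n+r}\le\sqrt n+\sqrt r$ and absorb the terms not involving $r$ into $C\nu\rho/\kappa^2$. ∎

**Remark 3.** We note the limits of these results. The design is random, whereas it is deterministic in [BRT2]. The tuning uses $K$, $d$ and upper bounds on $s$, $|\theta^*|_2$, $\sigma$ and $\sigma_*$. The sharp dependence on $\kappa$ when $r<nL$ is not determined. Finally, we know no polynomial-time implementation of the cross-moment selector. For diagonal $D$ and fixed $\kappa$, the convex program is optimal when $r\le n$, and it loses at most a factor $\sqrt L$ otherwise.

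## Appendix: Auxiliary lemmas

*Proof of Lemma 1.* (a) For $k\ge l$, the singular values of a $k\times l$ standard Gaussian matrix lie in $[\sqrt k-\sqrt l-t,\sqrt k+\sqrt l+t]$ with probability at least $1-2e^{-t^2/2}$ [DS, Theorem II.13]. Apply this with $t=\sqrt q/4$ to submatrices of $\sqrt q\,[P_1,P_2/\alpha]$, and take a union bound over the at most $(ep/m)^m$ sets $T$ with $|T|\le m$. With probability at least $0.95$, the following statements hold:

- the stated bounds on $|Pu|_2$ are satisfied;
- $\|P\|\le\frac98\sqrt{p/q}$;
- for every such $T$, the matrix $P_1$ with the columns in $T$ deleted has $q$th singular value at least $\frac12\sqrt{p/q}$.

Hence $p/(4q)\le\lambda\le2p/q$. For $u\in\mathbb R^T$,
$$|(\Gamma u)_{T^c}|_2\ge\tfrac12\sqrt{p/q}\,|Pu|_2\ge\tfrac\alpha4\sqrt{p/q}\,|u|_2,$$
so $\kappa_m\ge\alpha/6$. At most $q$ eigenvalues of $\Gamma$ exceed $2$, so $r(\Gamma)\le q+4p/\lambda^2\le2q$.

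(b) Let $M=\Sigma-p^{-1}(\operatorname{tr}\Sigma)I$. For a fixed unit vector $u$, the variables $u^TMu$ and $u^TM^2u$ are $C$-Lipschitz functions of a uniform point on the sphere, with means $0$ and $V$. Use concentration on the sphere, a $1/4$-net, and a union bound over supports. With probability at least $1-\varepsilon$, all principal submatrices of order $m$ of $M$ and of $M^2-VI$ then have norm at most $\eta=C\sqrt{m\log(ep/m)/p}$. For a unit vector $u\in\mathbb R^T$ with $|T|\le m$,
$$|(\Gamma u)_{T^c}|_2^2=u^TM^2u-|(Mu)_T|_2^2\ge V-\eta-\eta^2 .$$
Since $\eta\le C$ and $\lambda\le K+1$, the claim follows. ∎

*Proof of Lemma 2.* The variable $u^Tz_i$ is $C\|u\|_\Gamma$-sub-gaussian, and $a^T\tilde z_i$ is $C$-sub-gaussian. Bernstein's inequality for their product gives the first bound in (7).

For the second, put $\Gamma_+=\Gamma+I$. The diagonal entries of $\Gamma$ are at least $1/K$, so $\|\Gamma_+\|\le C\lambda$ and $\|\Gamma_+\|_F\le C\lambda\sqrt r$. Let $Z_{(l)}$ be the matrix formed by the $n_l$ rows in part $l$. For a fixed unit vector $e\in\mathbb R^{n_l}$, the vector $\Gamma_+^{-1/2}Z_{(l)}^Te$ is $C$-sub-gaussian.

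By [HKZ], a $1$-sub-gaussian vector $\zeta$ satisfies $|M\zeta|_2\le\|M\|_F+\sqrt{2t}\|M\|$ with probability at least $1-e^{-t}$. Apply this with $M=\Gamma_+$, and let $e$ range over a $1/2$-net of the sphere. With probability at least $1-e^{-t}/2$,
$$\|\Gamma_+^{1/2}Z_{(l)}^T\|\le C\lambda\sqrt{r+n+t}.$$
With the same probability, the vector $\pi=(a^T\tilde z_i)_i\in\mathbb R^{n_l}$ has norm at most $C\sqrt{n+t}$. Now $E_la=Z_{(l)}^T\pi/n_l-\mathbb E z_i\pi_i$, and $\|\mathbb E z_i\pi_i\|_\Gamma\le C\lambda$ by the Cauchy–Schwarz inequality. This proves (7).

For (8), take $t=\ell s\le\ell n$. The second bound in (7) gives $\|E_1a\|_\Gamma\le C\lambda\ell\mu$. Then condition on part 1, and apply the first bound in (7) to part 2 with $u=E_1a$. ∎

*Proof of Lemma 3.* There are at most $e^{CsL}$ pairs of supports for $h$ and $a$. For each pair, $Mh$ and $a$ range over subspaces of dimension at most $Ns+1$, which we equip with the Euclidean norms $\|\cdot\|_\Gamma$ and $|\cdot|_2$. Their unit spheres have $1/4$-nets of size at most $9^{Ns+1}$. Restricting to these nets changes each supremum by a factor of at most $2$. Condition on $M$, apply (7) with $t=CsL$ on the nets, and use $sL\le n$. ∎

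**Lemma 5.** *(a) If $V,V'\succeq c_0I$, the Kullback–Leibler divergence between $N(0,V)$ and $N(0,V')$ is at most $\|V-V'\|_F^2/(2c_0^2)$.*

*(b) If $M\ge2$ distributions have pairwise divergences at most $(\log M)/16$, every test between them has average error probability at least $0.3$.*

*Proof.* (a) The sum of the divergences in the two directions equals $\frac12\|V^{-1/2}(V-V')V'^{-1/2}\|_F^2$.

(b) For $M\ge3$, Fano's inequality gives the lower bound $1-\frac1{16}-\frac{\log2}{\log3}>0.3$. For $M=2$, Pinsker's inequality gives $\frac12\big(1-\sqrt{(\log2)/32}\big)>0.3$. ∎
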